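\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Heff}{H_{\rm eff}}
\newcommand{\Meff}{M_{\rm eff}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hc}{\mathrm{h.c.}}

\title{An All-Order Finite Effective Hamiltonian from Feynman Diagrams:\\
Application to the Yukawa Model on the Light Front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yamamoto showed that the effective Hamiltonian of Fukuda, Sawada, Taketani
and Okubo can be built from Feynman diagrams through fourth order.
Logarithmic divergences remain in it after covariant renormalization.
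We extend his formula to all orders, and then remove the divergences by
replacing the bare two-body projector with one made from time-smeared
renormalized fields. The resulting Hamiltonian is given by a closed formula
in the renormalized four-point amplitude. In the massive Yukawa model we
prove, in every order, that its potential is Hermitian and rotationally
invariant, has a smooth kernel of compact support, and reproduces the
S-matrix up to any prescribed mass below the production threshold. Through
fourth order the potential is linear in the amplitude. In a massive Wightman
theory that satisfies an overlap condition, the same formula converges
without a small coupling. It then gives exactly the bound states and the
S-matrix in that mass range, with no spurious states.
\end{abstract}

\section{Introduction}

A relativistic bound state is easiest to study when it is an eigenvector of
a Hamiltonian with few degrees of freedom. Light-front (LF) quantization is
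attractive for this purpose, because boosts are kinematical and the vacuum
is simple. The eigenvectors of a field theory nevertheless contain
arbitrarily many bare particles. When the Fock space is cut by the
Tamm--Dancoff approximation, the counterterms become nonlocal and depend on
the Fock sector \cite{PHW,GHPSW}.

Similarity transformations offer two ways around this difficulty. The first
suppresses large energy transfers \cite{GW,Wegner}. Its counterterms must be
found order by order within the Hamiltonian theory, and the recent complete
calculations for four-dimensional Yukawa theory and QCD are of second order
\cite{SGL}. By combining this idea with the clothing transformation,
Stefanovich gave a recursive construction that is finite in every order
\cite{Stef}. One can also match a Hamiltonian to amplitudes order by order,
as is done for relativistic potentials \cite{Sucher} and in Hamiltonian
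truncation \cite{HTET}.

The second way eliminates the interactions that change the particle number.
This is the method of Fukuda, Sawada, Taketani and Okubo (FSTO)
\cite{FST,Okubo}, studied on the light front in Ref.~\cite{HO}. Yamamoto
\cite{Yam} expressed the FSTO Hamiltonian through an operator $G$ that is
given by Feynman diagrams, and renormalized the loops of $G$ covariantly.
His work left three problems. The expression in terms of $G$ was established
only through fourth order. A self-energy on an outgoing line produces a
divergence, which had to be cancelled by choosing an ambiguous constant.
Finally, products of renormalized $G$'s diverge, and the eigenvalues of the
truncated Hamiltonian depend on the cutoff.

Outside perturbation theory, the closest construction is the HAL QCD
potential \cite{HAL}. It is defined by a formal inversion of the Gram matrix
of Bethe--Salpeter wave functions. It is not Hermitian, although it can be
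made so order by order in a derivative expansion \cite{AIY}.

Here we establish the following results. The mass $M_*$ marks the upper end
of the range to be described.
\begin{itemize}
\item[(A)] The FSTO Hamiltonian is a function of $H_0$, $G$ and $G^\dagger$
to all orders, Eq.~\eqref{allG}.
\item[(B)] In the massive Yukawa model, consider a fermion and an
antifermion of different flavors, and let $M_*$ be below the production
threshold. Equations \eqref{rule} and \eqref{beta}--\eqref{Meff} define a
two-body mass operator $\Meff=M_0+V$ from the renormalized four-point
amplitude. In every order, $V$ is Hermitian and rotationally invariant, and
its kernel is smooth and compactly supported. The S-matrix of $\Meff$ equals
that of the field theory below $M_*$. If all open channels are kept, the
same holds in any charge sector and for any $M_*$.
\item[(C)] In a massive Wightman theory that satisfies the overlap condition
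\eqref{overlap}, the two-body formula converges. Again $V$ has a smooth
kernel of compact support. The parts of $\Meff$ and of the exact mass
operator below $M_*$ are unitarily equivalent and have the same S-matrix.
\end{itemize}
Result (A) is a short consequence of unitarity and has known counterparts in
many-body theory \cite{dC,MS,SO,Shabaev}. The main results are (B) and (C).
The mere existence of a finite Hamiltonian in formal perturbation theory is
not new \cite{Stef}. What we add, to our knowledge, is a closed formula in
covariant amplitudes, a proof that it has neither ultraviolet nor threshold
singularities, and its validity beyond perturbation theory.

The argument has three steps. First we replace the bare two-body states by
states created with the time-smeared fields of Haag and Ruelle
\cite{Haag,Ruelle}. Such states have served to compute scattering from
correlation functions \cite{PK}. Their matrix elements are smooth by the
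cluster theorem. Next, since these states do not span an invariant subspace,
we correct them by a geometric series, so that the corrected subspace
contains every state of low mass. Last, we insert this series into the FSTO
formula. Only products of smooth kernels then occur.

Section~\ref{sec:review} recalls the FSTO method. Section~\ref{sec:main}
proves (A), the two-body case of (B), and (C). Section~\ref{sec:summary}
discusses their scope. Appendix~\ref{app:model} defines the model and states
what we take from renormalization theory. Appendix~\ref{app:four} evaluates
the potential through fourth order, and Appendix~\ref{app:multi} completes
the proof of (B).

\section{Review of the FSTO method}\label{sec:review}

Let $H=H_0+H'$, and let $\eta$ be a projector that commutes with $H_0$. One
looks for a map $J$ from the range of $\eta$ into the full space, with
$\eta J=\eta$, whose range is invariant under $H$. This means
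\begin{equation}
 HJ=J(H_0+F),\qquad F=\eta H'J. \label{dec}
\end{equation}
The map $J(J^\dagger J)^{-1/2}$ is an isometry, and the effective
Hamiltonian is
\begin{equation}
 \Heff=(J^\dagger J)^{-1/2}\,J^\dagger HJ\,(J^\dagger J)^{-1/2}.\label{FSTO}
\end{equation}

Let $U$ be the interaction-picture evolution from $-\infty$ to $0$, with the
adiabatic factor $e^{\epsilon t}$. Then Eq.~\eqref{dec} is solved by the
limit $\epsilon\to0$ of \cite{Okubo,Yam}
\begin{equation}
 J=U\eta X^{-1},\qquad X=\eta U\eta. \label{JU}
\end{equation}
In this section and in Sec.~\ref{sec:G} the theory is regularized so that
this limit exists in each order. It suffices, for example, that the space be
finite-dimensional and that $H_0$ have no common eigenvalue on the ranges of
$\eta$ and $1-\eta$.

Yamamoto's operator is $G=\eta H'U\eta$. Integrating the equation of motion
for $U$ gives, between eigenstates of $H_0$,
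\begin{equation}
 \langle\alpha|X|\beta\rangle=\delta_{\alpha\beta}
 +\sum_{n\ge1}\frac{\langle\alpha|G_n|\beta\rangle}
 {E_\beta-E_\alpha+in\epsilon},\qquad F=GX^{-1}, \label{XG}
\end{equation}
where $n$ is the order in $H'$. His starting point is the expansion
\begin{equation}
 \Heff=H_0+\tfrac12(F+F^\dagger)
 +\tfrac18[J_1^\dagger J_1,F_2-F_2^\dagger]+O(H'^5). \label{four}
\end{equation}
If $\eta$ selects two bare particles, the product $GX^{-1}$ contains an
integral over all their transverse momenta. In the Yukawa model this
integral diverges logarithmically at order $g^4$.

\section{Construction and finiteness of the effective Hamiltonian}
\label{sec:main}

We first extend Eq.~\eqref{four} to all orders. We then introduce the
smeared states, give the diagrammatic rules for their matrix elements, and
construct the finite Hamiltonian. The last two subsections prove its
equivalence with the field theory.

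\subsection{All-order formula in terms of $G$}\label{sec:G}

The operator $U$ is unitary for every $\epsilon>0$, so Eq.~\eqref{JU} gives
$J^\dagger J=(XX^\dagger)^{-1}$. Inserting this and Eq.~\eqref{dec} into
Eq.~\eqref{FSTO}, we find
\begin{equation}
 \Heff=\lim_{\epsilon\to0}\,
 (XX^\dagger)^{-1/2}\,(H_0+GX^{-1})\,(XX^\dagger)^{1/2}. \label{allG}
\end{equation}
The combinations $XX^\dagger$ and $GX^{-1}$ have limits because $J$ does.
Together with Eq.~\eqref{XG}, this proves (A).

For a manifestly Hermitian form, put $\Theta=-\frac12\log XX^\dagger$ and
$\mathrm{ad}\,\Theta=[\Theta,\,\cdot\,]$. Then
$H_0+F=e^{-\mathrm{ad}\,\Theta}\Heff$ and
$H_0+F^\dagger=e^{\mathrm{ad}\,\Theta}\Heff$. The identity
$\cosh x-\tanh(x/2)\sinh x=1$ yields
\begin{equation}
 \Heff=H_0+\tfrac12(F+F^\dagger)
 +\tfrac12\tanh\!\big(\tfrac12\,\mathrm{ad}\,\Theta\big)(F-F^\dagger).
\end{equation}
Since $\Theta=\frac12J_1^\dagger J_1+\cdots$ and $F_1=F_1^\dagger$, the
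lowest terms reproduce Eq.~\eqref{four}. The divergent products are still
present. To remove them we change the projector.

\subsection{Definitions of $Y$ and $C[h]$}\label{sec:def}

From now on the regulator is removed. We work in the renormalized model of
Appendix~\ref{app:model}, and until Sec.~\ref{sec:np} all quantities are
formal power series in $g$. Consider the sector with the charges of a
fermion of flavor 1 and an antifermion of flavor 2. Its only channel below
$M_{\rm in}=m_1+m_2+\mu$ is the two-body channel.

Since $P^-=(P_\perp^2+M^2)/2P^+$, it suffices to reduce the mass operator
$M$. It acts on the space $\cH$ of states with total momentum $\bP=0$. The
reduced operator will act on $\cH_0=L^2(\mathbb R^3;\mathbb C^4)$, where the
free mass $M_0$ multiplies by
\begin{equation}
 E(\bk)=\omega_1(\bk)+\omega_2(\bk),\qquad
 \omega_i(\bk)=\sqrt{m_i^2+\bk^2}.
\end{equation}
We suppress spin labels and write $E'=E(\bk')$, and so on. The smooth wave
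functions of compact support form the space $\cD$.

Fix $m_1+m_2<M_*<M_1<M_{\rm in}$, and choose smooth real functions as
follows.
\begin{itemize}
\item $\chi$ takes values in $[0,1]$. It equals $1$ below $M_*$ and $0$
above $M_1$.
\item $\zeta=\cos\vartheta(E)$ and $\bar\zeta=\sin\vartheta(E)$. Here
$\vartheta=0$ for $E\le M_1+2\mu$, and $\vartheta=\pi/2$ above some
$E_{\max}=E(k_{\max})$.
\item $f$ is even, $f(0)=1$, and $f$ vanishes outside $[-\delta,\delta]$,
where
\begin{equation}
 0<\delta<\sqrt{(m_i+\mu)^2+k_{\max}^2}-\sqrt{m_i^2+k_{\max}^2},
 \qquad i=1,2. \label{delta}
\end{equation}
In particular $\delta<\mu$.
\end{itemize}
These functions stay fixed. They do not cut off any loop integral.

From the renormalized Heisenberg field $\psi_1$ we form
\begin{equation}
 b^\dagger(t,\bp)=\int\frac{d^3x\;e^{i\bp\cdot\mathbf x}}
 {\sqrt{(2\pi)^32\omega_1}}\,\psi_1^\dagger(t,\mathbf x)u_1(\bp),\qquad
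 B^\dagger(\bp)=\int\frac{dp^0}{2\pi}f(p^0-\omega_1)
 \int dt\,e^{-ip^0t}b^\dagger(t,\bp). \label{B}
\end{equation}
The antifermion operator $D^\dagger(\bp)$ is defined in the same way from
$v_2^\dagger(\bp)\psi_2$. By Eq.~\eqref{delta}, for $|\bp|\le k_{\max}$ the
states $B^\dagger(\bp)|0\rangle$ and $D^\dagger(\bp)|0\rangle$ are exact
one-particle states. For $\varphi\in\cD$ we set
\begin{equation}
 Y\varphi=\int d^3k\;\zeta\varphi(\bk)\,
 B^\dagger(\bk)D^\dagger(-\bk)|0\rangle\ \oplus\ \bar\zeta\varphi
 \ \in\ \cH\oplus\cH'. \label{Y}
\end{equation}
The restriction of the first term to $\bP=0$ is justified in
Appendix~\ref{app:model}. The auxiliary space $\cH'$ is a copy of the part
of $\cH_0$ with $E\ge M_1+2\mu$, and on it we put $M=M_0$. Its role is to
make the effective particles free at high momentum.

The zeroth-order term $Y_0$ is an isometry. It identifies wave functions
supported in $E\le M_1+2\mu$ with two-particle states. Every state in the
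range of $\chi(M)$ is of this kind, so
\begin{equation}
 Y_0Y_0^\dagger\,\chi(M)=\chi(M). \label{complete}
\end{equation}
The effective Hamiltonian will depend on the field theory only through
\begin{equation}
 C[h]=Y^\dagger h(M)\,Y,\qquad N=C[1],
\end{equation}
where $h$ is a smooth function. We write $C[M]$ for the case $h(w)=w$.

\subsection{Rules for the construction of $C[h]$}

The kernel of $C[h]$ is obtained from ordinary diagrams in three steps.
\begin{enumerate}
\item Draw the connected diagrams for the elastic process and renormalize
them covariantly. Four-momentum is conserved at every vertex.
\item Put the antifermion legs on shell with momenta $-\bk$ and $-\bk'$, as
in the spectator equation \cite{Gross}. Give the fermion legs the momenta
$(w-\omega_2,\bk)$ and $(w-\omega_2',\bk')$ and the spinors $u_1(\bk)$ and
$\bar u_1(\bk')$. Keep the renormalized self-energy insertions on these two
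legs. Call the sum $i\mathcal A$, and put
$\cT(w)=-\mathcal A\big/\big[4(2\pi)^3
(\omega_1\omega_2\omega_1'\omega_2')^{1/2}\big]$.
\item Integrate over the total energy $w$:
\begin{equation}
 C[h]-h(M_0)=\zeta'\zeta\,\frac{i}{2\pi}\int dw\;
 \frac{h(w)\,f(w-E')\,f(w-E)}{(w-E'+i0)(w-E+i0)}\;\cT(w;\bk',\bk)+\hc
 \label{rule}
\end{equation}
\end{enumerate}
Here $h$ is real, and complex $h$ follow by linearity. On shell,
$S=1-2\pi i\delta(E'-E)\cT$. The integral in Eq.~\eqref{rule} has a finite
range, so no ambiguous constant arises from it.

To derive the rule, expand
$\langle0|DB\,h(P^0)B^\dagger D^\dagger|0\rangle$ in truncated functions. By
flavor conservation the only disconnected term is
$\langle BB^\dagger\rangle\langle DD^\dagger\rangle$. It gives
$\zeta^2h(M_0)$, and $\cH'$ adds $\bar\zeta^2h(M_0)$. On the antifermion
state $|{-\bk}\rangle$, the operator $B^\dagger(\bk)$ acts as
$f(P^0-E)\,b^\dagger(0,\bk)$. The connected term is therefore
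\begin{equation}
 \zeta'\zeta\int dw\,h(w)f(w-E')f(w-E)\,\rho(w),\qquad
 \rho(w)=\langle-\bk'|\,b\,\delta(w-P^0)\,b^\dagger|{-\bk}\rangle_c,
 \label{rho}
\end{equation}
with the momentum delta function removed.

A free external propagator satisfies
$S_F(p)\gamma^0u_1(\bp)=iu_1(\bp)/(p^0-\omega_1+i0)$. Hence the time-ordered
function is
\begin{equation}
 \mathcal G(w)\equiv-i\int dt\,e^{i(w-\omega_2')t}
 \langle-\bk'|\mathrm T\,b(t,\bk')b^\dagger(0,\bk)|{-\bk}\rangle_c
 =\frac{\cT(w)}{(w-E'+i0)(w-E+i0)}.
\end{equation}
The sum of the time-ordered and anti-time-ordered products is
$bb^\dagger-b^\dagger b$. Thus $(i/2\pi)\mathcal G+\hc$ equals $\rho$ plus a
term from the ordering $b^\dagger b$.

That term requires an intermediate state with the charges of two
antifermions, momentum $-\bk-\bk'$ and energy
$e=\omega_2+\omega_2'-w$. On the support of $f(w-E')$ we have
$e+\omega_1'\le\omega_2+\delta$. On the other hand, the state has mass at
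least $m_1+m_2$, so
\[
 e+\omega_1'\ge\sqrt{(2m_1+m_2)^2+\bk^2}>\omega_2+\delta,
\]
by $\mu<2m_1$ and Eq.~\eqref{delta}. The term is therefore absent, and
Eq.~\eqref{rule} follows as an identity of distributions in $\bk,\bk'$.

\subsection{Smoothness of $C[h]$}\label{sec:smooth}

The amplitude in Eq.~\eqref{rule} has threshold singularities, and the
denominators can vanish. We show that the complete expression is
nevertheless smooth. Let $\cK$ be the set of operators on $\cH_0$ with
$C^\infty$ kernels supported in $E,E'\le E_{\max}$. Then
\begin{equation}
 C[h]-h(M_0)\in g^2\,\cK[[g]], \label{smooth}
\end{equation}
and each coefficient depends continuously on $h$.

The reason is Ruelle's cluster theorem \cite{Ruelle}. It states that a
truncated vacuum expectation value, smeared with a Schwartz function,
decreases faster than any power under relative spatial translations of the
fields. The bounds are continuous in the test function. We recall the proof
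to make clear that it does not use positivity, and so holds in each order.

Suppose the translations of $n$ fields have diameter $R$. They can be
divided into two groups at distance at least $R/(n-1)$. By locality and
temperedness, we may move one group to the right of the other, or to its
left, at the cost of a sign and an error $O(R^{-\infty})$. Truncation
removes the vacuum between the groups. Hence the total energy transfer of
the moved group is at least $m_0$ in the first ordering and at most $-m_0$
in the second, where $m_0$ is the mass gap. Multiply the test function by a
smooth step function of this energy, equal to $1$ above $m_0/2$ and to $0$
below $-m_0/2$. The result is again a Schwartz function. This operation
leaves the first ordering unchanged and annihilates the second. The two
agree up to $O(R^{-\infty})$, so the original expectation value is
$O(R^{-\infty})$.

Now Eq.~\eqref{rho} is a truncated four-point function integrated over the
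energies against $h$ and four factors of $f$. After multiplication by any
smooth function of the spatial momenta with compact support, this weight is
a Schwartz function. The kernel is then the Fourier transform of a rapidly
decreasing function of the relative translations. It is therefore smooth in
$\bP$, $\bk$ and $\bk'$, and we may set $\bP=0$. The factor $\zeta'\zeta$
gives compact support. The kernel vanishes at $g=0$, and it is even in $g$
by the symmetry $\phi\to-\phi$, $g\to-g$. This proves Eq.~\eqref{smooth}.

The set $\cK$ is closed under sums, products, adjoints, and multiplication
by smooth functions of $M_0$. In particular, the binomial series for
$N^{\pm1/2}$ lie in $1+g^2\cK[[g]]$.

\subsection{Finiteness of $\Meff$}\label{sec:finite}

Define an isometry and the projector on its range by
\begin{equation}
 I=YN^{-1/2},\qquad Q=II^\dagger,\qquad\bar Q=1-Q.
\end{equation}
The projector $Q$ takes the place of $\eta$. Its range is not invariant
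under $M$, so $I^\dagger MI$ is only an approximation. Writing $\chi$ for
$\chi(M)$, we correct $I$ to
\begin{equation}
 J=\sum_{n=0}^\infty(\bar Q\chi)^nI. \label{J}
\end{equation}
Then $I^\dagger J=1$. If $\chi\Psi=\Psi$, we have
$II^\dagger\Psi=(1-\bar Q\chi)\Psi$, and the sum telescopes:
\begin{equation}
 \sum_{n=0}^r(\bar Q\chi)^nII^\dagger\Psi=\Psi-(\bar Q\chi)^{r+1}\Psi.
 \label{tele}
\end{equation}
Thus $J$ recovers a state of low mass from its two-body component, which is
the defining property of the FSTO operator. The series is a smooth version
of reconstruction by alternating projections \cite{Youla}. No energy
denominator occurs in it.

We now show that only finitely many terms contribute to each order. Let
$\cE$ be the space of finite sums of vectors $h(M)Y\varphi$ with
$\varphi\in\cD[[g]]$. By Eq.~\eqref{smooth}, $Y^\dagger$ maps $\cE$ into
$\cD[[g]]$. Hence $Q$, $\chi$ and $M$ all map $\cE$ into itself. Let
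$\Psi=g^r\Psi_r+O(g^{r+1})$ belong to $\cE$. From
$\langle\varphi,Y^\dagger\chi\Psi\rangle=\langle Y\varphi,\chi\Psi\rangle$
we obtain $Y^\dagger\chi\Psi=g^rY_0^\dagger\chi\Psi_r+O(g^{r+1})$.
Equation~\eqref{complete} then gives
\begin{equation}
 \bar Q\chi\Psi=g^r(1-Y_0Y_0^\dagger)\chi\Psi_r+O(g^{r+1})=O(g^{r+1}).
 \label{order}
\end{equation}
Each factor $\bar Q\chi$ thus raises the order by at least one. The series
\eqref{J} is well defined, and the remainder in Eq.~\eqref{tele} disappears
from each order for large $r$.

It remains to express the FSTO formula through $C[h]$. Put
$\beta(h_1,\dots,h_n)=I^\dagger h_1\bar Qh_2\bar Q\cdots\bar Qh_nI$, where
each $h_j$ is evaluated at $M$. Expanding the first $\bar Q$ gives the
recursion
\begin{equation}
\begin{split}
 \beta(h)&=N^{-1/2}C[h]N^{-1/2},\\
 \beta(h_1,\dots,h_n)&=\beta(h_1h_2,h_3,\dots,h_n)
 -\beta(h_1)\,\beta(h_2,\dots,h_n).
\end{split}\label{beta}
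\end{equation}
In terms of these operators,
\begin{equation}
 \Gamma[h]\equiv J^\dagger h(M)J=\sum_{a,b\ge0}
 \beta(\underbrace{\chi,\dots,\chi}_{a},h,\underbrace{\chi,\dots,\chi}_{b}),
 \label{Gamma}
\end{equation}
and the $(a,b)$ term is $O(g^{a+b})$. The effective mass operator is
\begin{equation}
 \boxed{\ \Meff=\Gamma[1]^{-1/2}\,\Gamma[M]\,\Gamma[1]^{-1/2}\equiv M_0+V.\ }
 \label{Meff}
\end{equation}

By Eq.~\eqref{smooth}, $\beta(h)-h(M_0)\in g^2\cK[[g]]$. The functions of
$M_0$ cancel in $\beta(h_1,h_2)$. Induction on Eq.~\eqref{beta} then shows
that every $\beta$ with two or more arguments lies in $g^2\cK[[g]]$. Hence
$\Gamma[h]-h(M_0)\in g^2\cK[[g]]$, and
\begin{equation}
 V\in g^2\,\cK[[g]].
\end{equation}
The potential is Hermitian by construction. It commutes with rotations
because $Y$ intertwines them. Every truncation of $V$ is a bounded operator,
so every truncation of $\Meff$ is self-adjoint, and no regulator is left in
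it.

The LF Hamiltonian is
\begin{equation}
 P^-_{\rm eff}=\frac{P_\perp^2+\Meff^2}{2P^+}.
\end{equation}
The usual LF variables are $x=(\omega_1+k^3)/E$ and
$\kappa_\perp=k_\perp$, and a Melosh rotation converts spins to LF
helicities. The support of $V$ stays away from $x=0$ and $x=1$. Because $V$
is rotationally invariant, any positive truncation of $\Meff$ defines an
exact representation of the Poincar\'e group by the Bakamjian--Thomas
construction \cite{KP}.

\subsection{Equivalence with the field theory}\label{sec:equiv}

We show that $\Meff$ reproduces the time evolution and the S-matrix below
$M_*$. Let $W=J\,\Gamma[1]^{-1/2}$, so that $W^\dagger W=1$ and
$\Meff=W^\dagger MW$. For $\Psi\in\cE$ with $\chi\Psi=\Psi$, define the
two-body wave function
\begin{equation}
 \widehat\Psi=\Gamma[1]^{1/2}I^\dagger\Psi.
\end{equation}
Equation~\eqref{tele} says that $W\widehat\Psi=\Psi$. The same holds for
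$M\Psi$, and therefore
\begin{equation}
 \langle\widehat{\Psi'},\widehat\Psi\rangle=\langle\Psi',\Psi\rangle,\qquad
 \Meff\widehat\Psi=W^\dagger M\Psi=\widehat{M\Psi}. \label{inter}
\end{equation}
The wave function of $e^{-iMt}\Psi$ consequently solves the Schr\"odinger
equation for $\Meff$. In each order the solution is unique and is given by
the Dyson series, so it equals $e^{-i\Meff t}\widehat\Psi$. The coefficients
of $e^{-i\Meff t}$ have norms bounded by polynomials in $|t|$.

Now take $\varphi\in\cD$ supported in $m_1+m_2<E<M_*$, and put
$\varphi_t=e^{-iM_0t}\varphi$. Since $\nabla E\ne0$ on the support,
integration by parts gives
\begin{equation}
 \|K\varphi_t\|=O(|t|^{-\infty})\qquad\text{for every }K\in\cK.\label{decay}
\end{equation}
For real $h$ let $\Delta_h=h(M)Y-Yh(M_0)$. By Eq.~\eqref{smooth},
\[
 \Delta_h^\dagger\Delta_h=C[h^2]-C[h]h(M_0)-h(M_0)C[h]+h(M_0)Nh(M_0)
 \in\cK[[g]].
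\]
If we write $\Delta_h\varphi_t=\sum_ng^n\Xi_n(t)$, every coefficient of its
squared norm thus decreases rapidly. The coefficient of $g^{2n}$ is
\[
 \|\Xi_n\|^2+2\,\mathrm{Re}\sum_{j<n}\langle\Xi_j,\Xi_{2n-j}\rangle.
\]
Each $\Xi_j(t)$ is polynomially bounded because the fields are tempered.
Induction on $n$ therefore gives $\|\Xi_n(t)\|=O(|t|^{-\infty})$ for all
$n$.

We use this twice. For $h(w)=w$ it shows that the time derivative of
$e^{iMt}Y\varphi_t$ is integrable. The limits $\Omega_\pm\varphi$ as
$t\to\pm\infty$ thus exist in each order. They are the Haag--Ruelle
scattering states, whose scalar products are given by the reduction formula
\cite{Hepp}, that is, by the on-shell value of $\cT$.

Next let $\varphi'$ be a second such wave packet. Choose $h$ equal to $1$ on
the supports of both packets and to $0$ above $M_*$. The vector
$\Psi_t=h(M)Y\varphi_t$ satisfies $\chi\Psi_t=\Psi_t$, and
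\[
 \Psi_t=Y\varphi_t+O(|t|^{-\infty}),\qquad
 \widehat{\Psi_t}=\Gamma[1]^{1/2}N^{-1/2}C[h]\varphi_t
 =\varphi_t+O(|t|^{-\infty}).
\]
Using Eq.~\eqref{inter}, we obtain
\begin{equation}
 \langle\Omega_+\varphi',\Omega_-\varphi\rangle
 =\lim_{t\to\infty}\langle\Psi'_t,e^{-2iMt}\Psi_{-t}\rangle
 =\lim_{t\to\infty}\langle\varphi'_t,e^{-2i\Meff t}\varphi_{-t}\rangle.
 \label{S}
\end{equation}
The last expression is the S-matrix element of $\Meff$. This proves the
two-body case of (B). It also shows that the S-matrix below $M_*$ is
independent of $f$, $\chi$ and $\zeta$ in every order.

\subsection{Bound states beyond perturbation theory}\label{sec:np}

Bound states do not appear at any finite order, so they need a separate
argument. Consider a Wightman theory with a unique vacuum, a mass gap, two
conserved flavor charges, and fields $\psi_1,\psi_2$ as above. Assume that
each field creates a spin-$\frac12$ particle whose mass shell is isolated
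and lowest in its charge sector. Choose $\delta$ smaller than the energy gap
above these shells for $|\bp|\le k_{\max}$. The function $f$ need not be
even here, and its support may extend to any finite negative value. This
allows $Y$ to reach deeply bound states.

We define $C[h]$ by the exact four-point function. The proof in
Sec.~\ref{sec:smooth} gives $C[h]-h(M_0)\in\cK$, so $Y$ is bounded. Our one
further assumption is the overlap condition: for some $c>0$,
\begin{equation}
 \|Y^\dagger\Psi\|\ge c\,\|\Psi\|\qquad
 \text{for all }\Psi\in\cH\text{ of mass at most }M_1. \label{overlap}
\end{equation}
The constant $c$ may be arbitrarily small. We do not assume weak coupling or
asymptotic completeness.

Two simplifications cost nothing. Wave functions with $E>E_{\max}$ are
mapped identically into $\cH'$ and decouple, and the range of $Y$ in $\cH$
has bounded mass. We may therefore treat $M$ as bounded. Also, $N-1$ is
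compact, so the null space of $N$ is finite-dimensional. Its projector
$\Pi=(N-1)\Pi(N-1)$ lies in $\cK$ by the criterion given below. We add a
copy of this null space to $\cH'$, with mass $M_1$, and replace $Y$ by
$Y\oplus\Pi$. This makes $N$ invertible and preserves the other properties.

\paragraph{Convergence.}
For $\Psi$ as in Eq.~\eqref{overlap},
$\|Q\Psi\|=\|N^{-1/2}Y^\dagger\Psi\|\ge c\|N\|^{-1/2}\|\Psi\|$. Hence
\begin{equation}
 \|\bar Q\chi\|\le\big(1-c^2/\|N\|\big)^{1/2}<1.
\end{equation}
The series \eqref{J} and \eqref{Gamma} converge geometrically in norm. Since
$I^\dagger J=1$, we have $\Gamma[1]\ge1$, and $\Meff$ is well defined.

\paragraph{Smoothness.}
Let $\Lambda=1-\nabla_{\bk}^2$. By Sobolev's lemma, an operator supported in
$E,E'\le E_{\max}$ belongs to $\cK$ exactly when its product with
$\Lambda^n$ on both sides is bounded for all $n$. If $R^\dagger R\in\cK$,
then $R\Lambda^n$ is bounded for all $n$. This gives the following
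criterion: if $R^\dagger R$ and $R'^\dagger R'$ lie in $\cK$, then
$R^\dagger ZR'\in\cK$ for every bounded $Z$.

For $K\in\cK$ with $1+K$ positive and invertible, Taylor's formula gives
$(1+K)^{\pm1/2}=1\pm K/2+KZK$ with $Z$ bounded. Thus
$N^{\pm1/2}\in1+\cK$, and $\beta(h)-h(M_0)\in\cK$. For real $h$ put
$R_h=\bar Qh(M)I$, so that $R_h^\dagger R_h=\beta(h,h)\in\cK$. With
$Z=(1-\bar Q\chi)^{-1}$ we have $J=I+ZR_\chi$ and $\bar QZR_\chi=ZR_\chi$.
Therefore
\begin{equation}
 \Gamma[h]=\beta(h)+R_h^\dagger ZR_\chi+R_\chi^\dagger Z^\dagger R_h
 +R_\chi^\dagger Z^\dagger h(M)ZR_\chi\ \in\ h(M_0)+\cK. \label{GR}
\end{equation}
It follows that $V\in\cK$.

\paragraph{Spectrum and S-matrix.}
Let $\cH_*$ be the spectral subspace of $M$ for $(-\infty,M_*]$. By
Eq.~\eqref{tele}, the range of the isometry $W$ contains $\cH_*$. Thus
$W^\dagger$ maps $\cH_*$ unitarily onto a subspace that reduces $\Meff$, and
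it intertwines the two mass operators there. If $\varphi\ne0$ is orthogonal
to this subspace, then $W\varphi\perp\cH_*$, and
\begin{equation}
 \langle\varphi,\Meff\varphi\rangle=\langle W\varphi,MW\varphi\rangle
 >M_*\|\varphi\|^2.
\end{equation}
Hence $W^\dagger\cH_*$ is the whole spectral subspace of $\Meff$ for
$(-\infty,M_*]$. The bound states in this range have the same masses, spins
and multiplicities in the two theories, and there are no spurious ones. The
derivation of Eq.~\eqref{S} applies unchanged, with norms in place of
coefficients. This proves (C).

A condition like Eq.~\eqref{overlap} is unavoidable. If any bounded $J$
satisfies $JI^\dagger\Psi=\Psi$ on $\cH_*$, then
$\|\Psi\|\le\|J\|\,\|N^{-1/2}\|\,\|Y^\dagger\Psi\|$ there, which is the
overlap condition up to $M_*$.

\section{Summary and discussion}\label{sec:summary}

The FSTO Hamiltonian can be written in terms of $G$ to all orders. With the
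smeared projector $Q$, the FSTO formula also gives a Hamiltonian that is
finite to all orders. Its only input is the covariantly renormalized
amplitude. No additional counterterm or ambiguous constant is needed, and
all products are integrals of smooth functions over a bounded region.

The restriction $M_*<M_{\rm in}$ is inherent in a two-body description. A
Hermitian potential in $\cK$ has a unitary S-matrix, whereas the elastic
S-matrix is not unitary where production occurs. Higher masses, and a pair
of the same flavor that can annihilate, require the open channels to be
kept, as in Appendix~\ref{app:multi}.

The results have the following limits. The finite Hamiltonian is a different
operator from the one built on the bare projector, and its wave functions
are not bare LF Fock components. We have not proved the all-order
cancellation that Ref.~\cite{Yam} expects in diagonalizing the latter. The
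eigenvalues of a truncation of $\Meff$ may depend on $f$, $\chi$ and
$\zeta$, and we give no bound on their error. Result (C) is conditional: the
four-dimensional Yukawa model is not known to exist beyond perturbation
theory, and we have not verified Eq.~\eqref{overlap} in an interacting
model. Finally, the mass gap is essential, so the argument does not apply to
perturbative QCD.

\appendix

\section{The Yukawa model and the rest-frame space}\label{app:model}

We take the pseudoscalar model of Ref.~\cite{Yam} with two flavors,
\begin{equation}
 \mathcal L=\tfrac12(\partial\phi)^2-\tfrac12\mu^2\phi^2
 +\sum_{i=1}^2\bar\psi_i(i\gamma^\mu\partial_\mu-m_i+ig\gamma_5\phi)\psi_i
 -\frac{\lambda g^2}{4!}\phi^4+\text{counterterms}.
\end{equation}
The quartic term is needed for renormalizability, and $\lambda$ is fixed. We
assume $0<\mu<2\min m_i$, so that all particles are stable. The masses are
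physical and the propagators have unit residue.

We use the following theorem of Epstein and Glaser \cite{EG}; for general
massive models see Sec.~2.4 of Ref.~\cite{Duch}. With on-shell
renormalization, the interacting fields exist as formal power series in $g$.
Their coefficients are operator-valued tempered distributions on an
invariant domain, containing the vacuum, in the Fock space of incoming
particles. The fields are local and reduce to free fields at $g=0$. They are
covariant under the free representation of the Poincar\'e group and of the
flavor charges, which does not depend on $g$. Their time-ordered functions
are the renormalized Feynman diagrams.

A representation of the Poincar\'e group with mass bounded away from zero
can be written on $L^2(\mathbb R^3,d^3P;\cH)$, with
$P^0=(M^2+\bP^2)^{1/2}$ \cite{Foldy,KP}. In this form $i\nabla_{\bP}$ is the
Newton--Wigner operator. It is linear in the Lorentz generators, with
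coefficients that are smooth functions of $P^\mu$ on the spectrum. Let $a$
be smooth, with small support and $a(0)=1$, and consider
\[
 \Phi=\int d^3P\,d^3k\;a(\bP)\,\zeta\varphi(\bk)\,
 B^\dagger(\bk+\bP)D^\dagger(-\bk)|0\rangle.
\]
This is a product of fields on the vacuum, smeared with a test function that
is smooth and compactly supported in momentum space. Lorentz generators and
smooth functions of $P^\mu$ preserve that class of vectors. Hence all
$\bP$-derivatives of $\Phi(\bP)$ are square integrable.

By Sobolev's lemma, $\Phi(\bP)$ is a smooth $\cH$-valued function. Its value
$\Phi(0)$ is independent of $a$ and continuous in $\varphi$, and it defines
the first term of Eq.~\eqref{Y}. Scalar products of such values are the
four-point kernels at $\bP=0$, since both are continuous in $\bP$ and agree
as distributions. The argument applies to each order and to a Wightman
theory.

\section{Explicit calculation through fourth order}\label{app:four}

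Subscripts denote the order in $g$. At second order $\cT$ is independent of
$w$ and equals the Hermitian one-scalar exchange kernel
\begin{equation}
 \cB(\bk',\bk)=\frac{g^2}{4(2\pi)^3\sqrt{\omega_1\omega_2\omega_1'\omega_2'}}\;
 \frac{\bar u_1(\bk')\gamma_5u_1(\bk)\;\bar v_2(-\bk)\gamma_5v_2(-\bk')}
 {(\omega_2-\omega_2')^2-(\bk-\bk')^2-\mu^2}.
\end{equation}
Partial fractions in Eq.~\eqref{rule} and the evenness of $f$ give
\begin{equation}
 C_2[h]=\zeta'\zeta\,f(E'-E)\,\frac{h(E')-h(E)}{E'-E}\,\cB.
\end{equation}
Thus $N=1+O(g^4)$ and $V_2=\zeta'\zeta\,f(E'-E)\,\cB$.

We next show that $J-I=O(g^3)$. The diagrams for $Y$ in which the
antifermion is a spectator add up to the one-particle state
$B^\dagger|0\rangle$. A connected diagram with five or more legs is
$O(g^3)$. The components of $Y$ with more than two particles are therefore
$O(g^3)$. The two-particle component is even in $g$, so $Y=Y_0+O(g^2)$ and
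$\bar QMI=O(g^2)$. Consider
\[
 \Psi=\bar Q\chi Y\varphi=\chi Y\varphi-YC[\chi]\varphi+O(g^4).
\]
The function $C[\chi]\varphi$ is supported in $E\le M_1+\delta$. Through
order $g^2$, the vector $\Psi$ is thus a two-particle state of mass at most
$M_1+2\delta$, with no component in $\cH'$. But $Y^\dagger\Psi=0$, so
$Y_0^\dagger$ annihilates the lowest coefficient of $\Psi$. Since
$Y_0^\dagger$ is injective on such states, $\Psi=O(g^3)$. By
Eq.~\eqref{order}, $J-I=O(g^3)$.

Because $J-I=\bar Q(J-I)$ and $\Gamma[h]$ is even in $g$, we get
$\Gamma[1]=1+O(g^6)$ and $\Gamma[M]=\beta(M)+O(g^6)$. With $N=1+O(g^4)$ this
gives $V=C[M]-\frac12(M_0N+NM_0)+O(g^6)$. Equation~\eqref{rule} then yields
\begin{equation}
 V=\zeta'\zeta\,\frac{i}{4\pi}\int dw\,f(w-E')f(w-E)
 \left[\frac1{w-E'+i0}+\frac1{w-E+i0}\right]\cT(w)+\hc+O(g^6). \label{V4}
\end{equation}
The one-loop potential is a single finite integral of the one-loop
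amplitude. It contains no product of exchange diagrams, which was the source
of the remaining divergence in Ref.~\cite{Yam}.

As a check, take $E=E'<M_*$ and write $\cT_4=\mathcal R+i\mathcal I$ with
Hermitian kernels $\mathcal R$ and $\mathcal I$. In the range of integration
the only cut is the two-particle cut of the box diagram, so
$\mathcal I(w)=-\pi\cB\,\delta(w-M_0)\,\cB$. Equation~\eqref{V4} becomes
\[
 V_4=\mathcal R(E)+\cB\;\mathrm P\frac{f(M_0-E)^2}{M_0-E}\;\cB,
\]
where P denotes the principal value. In the second Born approximation the
principal values cancel:
\[
 V_4+V_2\,\frac1{E-M_0+i0}\,V_2
 =\mathcal R(E)-i\pi\,\cB\,\delta(E-M_0)\,\cB=\cT_4(E).
\]
This agrees with Eq.~\eqref{S} for every $f$.

\section{Other sectors and higher masses}\label{app:multi}

Take any charge sector, with the vacuum removed if the sector is neutral,
and any $M_*<M_1$. Let $\cH_0$ be the sum of the rest-frame spaces of the
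finitely many channels with threshold below $M_1$, and let $E$ be the total
free energy. Define smeared creation operators for every species as in
Eq.~\eqref{B}. Define $Y$ by applying their products to the vacuum, with
wave functions of the proper symmetry and with $\zeta$ and $\cH'$ as before.
Equation~\eqref{complete} still holds. The operators $C[h]$ are now sums of
products of truncated Wightman functions, which are given by cut diagrams
\cite{Ost}.

All particles are stable. The energy of two or more particles therefore
exceeds that of one particle with the same charges and total momentum. For
bounded momenta the excess has a positive lower bound. Choose $\delta$ so
that $(n+1)\delta$ is below both this bound and the mass gap, where $n$ is
the largest particle number in $\cH_0$. By energy conservation, each
truncated factor in $C[h]$ is then either a single line or a cluster with at
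least two incoming and two outgoing particles.

Redefine $\cK$ to consist of finite sums of the following kernels. The
particles are divided into single lines and such clusters, with at least one
cluster. The kernel is the product of the momentum-conserving delta
functions, the overall one removed, and a smooth function of compact
support. Only a bounded range of $P^0$ occurs, so we may write $h(P^0)$ as a
Fourier integral of time translations with a rapidly decreasing weight.
Section~\ref{sec:smooth} applies to each cluster, with bounds polynomial in
the time. Hence $C[h]-h(M_0)\in g\,\cK[[g]]$.

These kernels define bounded operators that preserve $\cD$. They are stable
under adjoints and under multiplication by smooth functions of $M_0$. In a
product of two of them, the lines and clusters join into connected
components, each of which has external legs. Integrating over the
intermediate momenta leaves one delta function for each component, and
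integrals of smooth functions over bounded regions. A component that
contains a cluster again has at least two incoming and two outgoing
particles. Thus $\cK$ is closed under products.

Finally, let $\varphi$ be supported where all velocities are distinct and
$E<M_*$. In any cluster we may vary two incoming momenta at fixed sum. The
gradient of $E$ in this direction is their relative velocity, which is
nonzero. Integration by parts gives Eq.~\eqref{decay}.

Sections~\ref{sec:finite} and \ref{sec:equiv} used only these properties.
Equation~\eqref{Meff} therefore defines $V\in g\,\cK[[g]]$ on the finitely
many channels of $\cH_0$. It reproduces all S-matrix elements below $M_*$,
including production and annihilation, in every order. This completes the
proof of (B).

\end{document}
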